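\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\thit}{t_{\mathrm{H}}}
\newcommand{\tmov}{t_{\mathrm{mov}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tper}{t_{\mathrm{per}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

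\title{\bf Mixing times and moving targets of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sousi and Winkler proved that for $\alpha<1/2$ the mixing time of a finite irreducible Markov chain is equivalent to the maximum hitting time of moving sets of stationary measure at least $\alpha$. We extend this to all $\alpha\in(0,1)$, without assuming reversibility. The hitting time has to be supplemented by the inverse distance from the nontrivial eigenvalues to a subset of the unit circle, and we determine exactly which subsets work. The answer changes at the values $\alpha=1-1/p$ with $p$ prime. In particular, at $\alpha=1/2$ the original equivalence fails in general but holds for all lazy chains. We also find the optimal dependence of the constants on $\alpha$, up to universal factors.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J10; Secondary 15B51, 60G40.
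\end{abstract}

\section{Introduction}
\label{sec:intro}

A Markov chain that mixes quickly cannot avoid a large set for long, even if the set moves. This paper is about the converse, and about how it depends on the size of the set.

Let $(X_t)_{t\geq0}$ be an irreducible chain on a finite set $\Omega$ with at least two elements. We write $P$ for its transition matrix and $\pi$ for its stationary distribution, and we set
\[
d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\TV},\qquad \tmix=\inf\{t\geq0: d(t)\leq1/4\}.
\]
The chain is \emph{lazy} if $P(x,x)\geq1/2$ for all $x$. The letters $c,C$ denote positive universal constants, which may change from line to line. We write $f\asymp g$ if $cf\leq g\leq Cf$, and $f\asymp_\alpha g$ if this holds with constants depending only on $\alpha$.

For $\alpha\in(0,1)$, let $\cA(\alpha)$ consist of the sequences $A=(A_t)_{t\geq0}$ of sets with $\pi(A_t)\geq\alpha$ for all~$t$. Put
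\[
\tau_A=\inf\{t\geq0:X_t\in A_t\},\qquad \tmov(\alpha)=\sup_{x,\,A\in\cA(\alpha)}\EE_x[\tau_A],
\]
and let $\thit(\alpha)$ be the same supremum restricted to constant sequences.

Building on work of Aldous~\cite{Aldous}, Oliveira~\cite{Oliveira} and Peres and Sousi~\cite{PeresSousi} showed that $\tmix\asymp_\alpha\thit(\alpha)$ for lazy reversible chains and $\alpha<1/2$. Griffiths, Kang, Oliveira and Patel~\cite{GKOP} answered a question of Peres by extending this to $\alpha=1/2$. For larger $\alpha$ the equivalence fails, and one needs the relaxation time
\[
\trel=\max_{\lambda\in\Lambda}\frac1{1-|\lambda|},
\]
where $\Lambda$ is the set of eigenvalues of $P$ other than $1$. The results of Basu, Hermon and Peres~\cite{BHP} give, for reversible chains and all $\alpha$,
\begin{equation}\label{eq:BHP}
\tmix\leq C\Big(\thit(\alpha)+\trel\log\frac2{1-\alpha}\Big).
\end{equation}

Without reversibility, fixed targets do not determine the mixing time. Following a proposal of Kindler, Sousi and Winkler~\cite[Theorem~1.1]{SW} proved that moving targets do: every irreducible chain satisfies
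\begin{equation}\label{eq:SW}
\tmix\asymp_\alpha\tmov(\alpha)\qquad\text{for }\alpha<1/2.
\end{equation}

Our first theorem extends~\eqref{eq:SW} to the whole range of $\alpha$. For a closed subset $U$ of the unit circle define
\[
t_U=\frac1{\dist(U,\Lambda)},\qquad t_\emptyset=0.
\]
Then $t_U\leq\trel$, with equality when $U$ is the whole circle.

\begin{theorem}\label{thm:all}
Let $\alpha\in(0,1)$ and let $U$ be a closed subset of the unit circle. The equivalence
\[
\tmix\asymp_\alpha\tmov(\alpha)+t_U
\]
holds over all irreducible chains if and only if both of the following are true:
\begin{itemize}
\item[\rm(i)] for each prime $p\leq1/(1-\alpha)$, the set $U$ contains a root of unity of order $p$;
\item[\rm(ii)] if $\alpha>1/2$, then $1\in U$.
\end{itemize}
\end{theorem}

Thus $U=\emptyset$ is allowed precisely when $\alpha<1/2$, and this case is~\eqref{eq:SW}. At $\alpha=1/2$ the only obstruction is an eigenvalue near $-1$. This gives a non-reversible counterpart of the result of~\cite{GKOP}.

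\begin{corollary}\label{cor:half}
Every irreducible chain satisfies $\tmix\asymp\tmov(1/2)+\max_{\lambda\in\Lambda}|1+\lambda|^{-1}$. Every lazy irreducible chain satisfies
\[
\tmix\asymp\tmov(1/2).
\]
\end{corollary}

We turn to the constants. The argument in~\cite{SW} yields, for $\alpha<1/2$,
\[
\frac{c\,\alpha}{\log(1/\alpha)}\,\tmov(\alpha)\leq\tmix\leq\frac{C}{(1-2\alpha)^2}\,\tmov(\alpha).
\]
Let $U(\alpha)$ be empty for $\alpha<1/2$, let $U(1/2)=\{-1\}$, and for $\alpha>1/2$ let $U(\alpha)$ consist of all roots of unity of order at most $1/(1-\alpha)$. Write $\tper(\alpha)=t_{U(\alpha)}$. Let $\alpha^+$ be the smallest number strictly above $\alpha$ of the form $1-1/p$ with $p$ prime, and set
\[
K(\alpha)=\frac1{(1-\alpha)^2}+\frac1{\alpha^+-\alpha}.
\]

\begin{theorem}\label{thm:sharp}
For every $\alpha\in(0,1)$ and every irreducible chain,
\begin{equation}\label{eq:sharp}
c\,\big(\alpha\,\tmov(\alpha)+\tper(\alpha)\big)\leq\tmix\leq C\,K(\alpha)\big(\tmov(\alpha)+\tper(\alpha)\big).
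\end{equation}
For $\alpha<1/2$ we also have
\begin{equation}\label{eq:additive}
\tmix\leq C\Big(\tmov(\alpha)+\frac1{1-2\alpha}\Big).
\end{equation}
\end{theorem}

When all of the circle is used, the primes play no role and we obtain a non-reversible version of~\eqref{eq:BHP}.

\begin{theorem}\label{thm:rel}
For every $\alpha\in(0,1)$ and every irreducible chain,
\begin{equation}\label{eq:rel}
\tmix\leq\frac{C}{1-\alpha}\big(\tmov(\alpha)+\trel\big).
\end{equation}
\end{theorem}

\begin{remark}
Jerison~\cite{Jerison} and Szehr, Reeb and Wolf~\cite{SRW} bound the convergence of a non-reversible chain in terms of its eigenvalues. Their bounds grow with the number of states or of eigenvalues. For instance, \cite{Jerison} gives $\tmix\leq C|\Omega|\,\trel\log(2\trel)$. The bounds above do not involve $|\Omega|$.
\end{remark}

The last theorem says that the factors $\alpha$, $K(\alpha)$ and $1/(1-\alpha)$ have the right order throughout the range.

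\begin{theorem}\label{thm:examples}
For every $\alpha\in(0,1)$ and for each of the three inequalities in~\eqref{eq:sharp} and~\eqref{eq:rel}, there is a chain for which the two sides are finite and agree up to a universal factor.
\end{theorem}

Our starting point is the moving target constructed in~\cite{SW}. We use it to show that a bound on $\tmov(\alpha)$ gives a quantitative form of Doeblin's condition. It is classical that this condition implies quasi-compactness and a decomposition into finitely many cyclic classes (see~\cite{YK,Hennion}). Most of our work goes into approximate versions of these two facts that are uniform over all chains.

Theorem~\ref{thm:rel} is proved in Section~\ref{sec:spectrum}. In Section~\ref{sec:cycles} we prove Theorem~\ref{thm:sharp}, the sufficiency part of Theorem~\ref{thm:all}, and Corollary~\ref{cor:half}. The necessity part and Theorem~\ref{thm:examples} are proved in Section~\ref{sec:examples}.

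\section{Moving targets and the spectrum}
\label{sec:spectrum}

\subsection{Notation and first bounds}

From now on $\alpha$ is fixed, and
\[
\delta=1-\alpha,\qquad k=\lfloor1/\delta\rfloor,\qquad \Delta=\alpha^+-\alpha,\qquad T=\tmov(\alpha).
\]
Thus $1/(k+1)<\delta\leq1/k$, and $\Delta=\delta-1/p$ where $p$ is the least prime greater than $k$. When proving an upper bound we assume that it is finite.

Norms $\|\cdot\|_1$ and $\|\cdot\|_2$ of functions are taken with respect to $\pi$. The matrix $P$ and its adjoint $P^*$ in $L^2(\pi)$ contract both norms. Let $L_0^2$ be the space of complex functions with $\pi(f)=0$. It is invariant under $P$ and $P^*$, and the spectrum of $P$ on it is $\Lambda$.

The lower bounds on $\tmix$ in Theorems~\ref{thm:all} and~\ref{thm:sharp} follow from the next lemma, whose first part is standard.

\begin{lemma}\label{lem:lower}
We have $\trel\leq2\tmix$ and $T\leq10\,\tmix/\alpha$.
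\end{lemma}

\begin{proof}[{\bf Proof}]
Let $t=\tmix\geq1$. An eigenfunction for $\lambda\in\Lambda$ has mean zero, so $|\lambda|^t\leq2d(t)\leq1/2$. Hence $1/2\leq1-|\lambda|^t\leq t(1-|\lambda|)$.

Recall that $d(it)\leq2^{-i}$ for $i\geq1$ \cite[Section~4.5]{LPW}. Given $A\in\cA(\alpha)$, set $n=\lceil4/\alpha\rceil$ and
\[
Z=\sum_{i=1}^nf_i(X_{it}),\qquad f_i=\frac{\alpha}{\pi(A_{it})}\1_{A_{it}}.
\]
Each $f_i$ takes values in $[0,1]$ and has mean $\alpha$, so $\EE_x[Z]\geq n\alpha-1$. The Markov property at the first nonzero term gives $\EE_x[Z\mid Z>0]\leq n\alpha+2$. Therefore $\PP_x(\tau_A\leq nt)\geq\PP_x(Z>0)\geq1/2$ for every $x$. Since $\cA(\alpha)$ is closed under time shifts, $T\leq2nt\leq10t/\alpha$.
\end{proof}

\begin{lemma}\label{lem:one}
If $\alpha\leq1/2$, then $T\geq1$ and $t_{\{1\}}\leq2T$. For any $\alpha$, if $U$ satisfies condition {\rm(ii)} of Theorem~\ref{thm:all}, then
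\begin{equation}\label{eq:addone}
1+T+t_{U\cup\{1\}}\leq4(T+t_U).
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\alpha\leq1/2$. The complement of the lightest state has measure at least $1/2$, so $T\geq1$. Take $\lambda\in\Lambda$ and an eigenfunction $f$ with $\max|f|=f(x)=1$. Then $u=\re f$ satisfies $|Pu-u|\leq|1-\lambda|$, and $u(y)\leq0$ for some $y$. Let $a$ be a median of $u$ under $\pi$. Optional stopping at the hitting times of $\{u\leq a\}$ and $\{u\geq a\}$ gives
\[
u(x)-a\leq|1-\lambda|T\qquad\text{and}\qquad a-u(y)\leq|1-\lambda|T.
\]
Adding these, $1\leq2|1-\lambda|T$. This proves the first assertion, and~\eqref{eq:addone} follows for $\alpha\leq1/2$. For $\alpha>1/2$ we have $1\in U$ and $t_U\geq1/2$, which again gives~\eqref{eq:addone}.
\end{proof}

\subsection{Doeblin's condition}

The proof of the next lemma is the argument of~\cite[Section~2]{SW} with a different threshold.

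\begin{lemma}\label{lem:doeblin}
For all $x\in\Omega$, $B\subseteq\Omega$ and $t\geq1$ we have $P^t(x,B)\leq\pi(B)/\delta+T/t$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Put $A_s=\{y:P^{t-s}(y,B)\leq\pi(B)/\delta\}$ for $s\leq t$, and $A_s=\Omega$ for $s>t$. By stationarity and Markov's inequality, $A\in\cA(\alpha)$. The strong Markov property gives $\PP_x(X_t\in B,\,\tau_A\leq t)\leq\pi(B)/\delta$, while $\PP_x(\tau_A>t)\leq T/t$.
\end{proof}

For the rest of this section $L\geq T$ is a positive integer, and
\begin{equation}\label{eq:params}
t_0=256L,\qquad N=\lfloor256/\delta\rfloor,\qquad m=11N.
\end{equation}
Let $u_x(y)=\min\{P^{t_0}(x,y)/\pi(y),1/\delta\}$. Applying Lemma~\ref{lem:doeblin} to the set where $P^{t_0}(x,\cdot)>\pi/\delta$, we can write
\begin{equation}\label{eq:split}
P^{t_0}(x,y)=u_x(y)\pi(y)+R(x,y),\qquad \|u_x\|_2^2\leq\frac1\delta,\quad R\geq0,\quad R(x,\Omega)\leq\frac1{256}.
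\end{equation}
The function $g_x=u_x-\pi(u_x)$ satisfies $\|g_x\|_1\leq2$ and $\|g_x\|_2\leq\delta^{-1/2}$. By~\eqref{eq:split} we have $d(t_0+s)\leq\frac12\max_x\|(P^*)^sg_x\|_2+\frac1{256}$. Hence
\begin{equation}\label{eq:criterion}
\tmix\leq t_0+s\qquad\text{whenever}\qquad\max_x\|(P^*)^sg_x\|_2\leq1/4.
\end{equation}

We now show that $P^{t_0}$ is close to an operator of rank at most $N$. The standard method of perturbation determinants then converts information on eigenvalues into a bound on norms.

\begin{lemma}\label{lem:power}
Let $V$ be a contraction of $L_0^2$. If the operator $Q=VP^{t_0}$ on $L_0^2$ has spectral radius at most $1/4$, then $\|Q^m\|\leq\sqrt\delta/4$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By Cauchy--Schwarz, $|Rf|^2\leq P^{t_0}|f|^2/256$, so $R$ has norm at most $1/16$ on $L^2(\pi)$. The squared Hilbert--Schmidt norm of $P^{t_0}-R$ is $\sum_x\pi(x)\|u_x\|_2^2\leq1/\delta$. So at most $N$ singular values of $P^{t_0}-R$ exceed $1/16$, and $P^{t_0}$ is within $1/8$ of an operator of rank at most $N$. Projecting onto $L_0^2$ and applying $V$, we get
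\[
Q=Q_0+E,\qquad\operatorname{rank}Q_0\leq N,\qquad\|E\|\leq1/8,\qquad\|Q_0\|\leq9/8.
\]
For $|w|<4$ let $G(w)=I-wQ_0(I-wE)^{-1}$, so that $I-wQ=G(w)(I-wE)$. Then $G(w)$ is invertible, has norm at most $10$, and is the identity on a subspace of codimension at most $N$. Thus at most $N$ of its singular values exceed $1$, and
\[
|\det G(w)|\leq10^N,\qquad\|G(w)^{-1}\|\leq\frac{10^N}{|\det G(w)|}.
\]
The function $N\log10-\log|\det G(w)|$ is nonnegative and harmonic on $|w|<4$, and equals $N\log10$ at $0$. By Harnack's inequality it is at most $3N\log10$ on $|w|=2$. On this circle we therefore have $\|(I-wQ)^{-1}\|\leq2\cdot10^{3N}\leq2^{10N+1}$. Cauchy's estimate gives $\|Q^m\|\leq2^{10N+1-m}=2^{1-N}\leq\sqrt\delta/4$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rel}}]
Take $L=\lceil T+\trel\rceil$. The spectral radius of $P^{t_0}$ on $L_0^2$ is at most $e^{-256}$. By Lemma~\ref{lem:power}, the operator $P^{mt_0}$, and hence its adjoint, has norm at most $\sqrt\delta/4$ on $L_0^2$. Now~\eqref{eq:criterion} gives $\tmix\leq(m+1)t_0\leq CL/\delta$.
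\end{proof}

The same lemma can be applied to one frequency at a time. For $|z|=1$ define
\[
Q_z=\frac1{t_0}\sum_{s=t_0}^{2t_0-1}z^{-s}P^s.
\]

\begin{lemma}\label{lem:resolvent}
Suppose that $|z|=1$ and $\dist(z,\Lambda)\geq1/(4L)$. Then for all $f\in L_0^2$,
\[
\|Q_z^mf\|_2\leq\frac{\sqrt\delta}4\|f\|_2\qquad\text{and}\qquad\|f\|_2\leq\frac{CL}\delta\|Pf-zf\|_2.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Summing a geometric series shows that the eigenvalues of $Q_z$ on $L_0^2$ have modulus at most $2/(t_0\dist(z,\Lambda))\leq1/4$. So Lemma~\ref{lem:power} gives the first bound. Since $Q_z^m$ is a convex combination of the operators $z^{-s}P^s$ with $s\leq2mt_0$, telescoping gives
\[
\tfrac34\|f\|_2\leq\|f-Q_z^mf\|_2\leq2mt_0\|Pf-zf\|_2.\qedhere
\]
\end{proof}

\section{Cycles of sets}
\label{sec:cycles}

In this section we study an approximate form of periodicity. We first show that moving targets restrict the approximate periods larger than $k$. We then show that only the roots of unity belonging to approximate periods matter for mixing. Throughout, $\theta=1/200$.

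\begin{definition}
Let $q$ and $\ell$ be positive integers. A \emph{$q$-cycle of duration $\ell$} consists of a state $x$ and disjoint sets $(S_j)_{j\in\Z_q}$ such that
\[
\PP_x(X_t\in S_{t}\text{ for all }0\leq t\leq\ell)\geq1-\theta,
\]
where the index of $S_t$ is read modulo $q$.
\end{definition}

Given such a cycle and a $q$-th root of unity $\omega$, the function $\phi=\sum_j\omega^j\1_{S_j}$ satisfies
\begin{equation}\label{eq:phase}
|\phi|\leq1,\qquad\re\big(\omega^{-s}P^s\phi(x)\big)\geq1-2\theta\quad\text{for }0\leq s\leq\ell.
\end{equation}

\subsection{Cycles with more than $k$ sets}

\begin{lemma}\label{lem:cycle}
Suppose that $q>k$ and that the chain has a $q$-cycle of duration $\ell\geq10^5T$.
\begin{itemize}
\item[\rm(a)] We have $\delta-1/q\leq400/\ell$.
\item[\rm(b)] If also $\ell\geq10^5q^2$, then $\dist(\omega,\Lambda)\leq96/\ell$ for every $q$-th root of unity $\omega\neq1$.
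\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
(a) For $i\in\Z_q$ let $\sigma_i=\inf\{t\geq0:X_t\notin S_{i+t}\}$ and $h_i(y)=\EE_y[\min(\sigma_i,\ell)]/\ell$. Then
\begin{equation}\label{eq:h}
0\leq h_i\leq\1_{S_i},\qquad h_i\leq Ph_{i+1}+\1_{S_i}/\ell,\qquad h_0(x)\geq1-\theta.
\end{equation}
We claim that $\pi(h_j\geq1-2\theta)>\delta$ for some $j$. Otherwise the sets $A_t=\{h_t<1-2\theta\}$ form an element of $\cA(\alpha)$. By~\eqref{eq:h} the process $h_t(X_t)+t/\ell$ is a submartingale with bounded increments. Stopping it at $\tau_A$ gives $h_0(x)\leq1-2\theta+T/\ell<1-\theta$, a contradiction.

Next we compare the distributions of the $h_i$ under $\pi$. For $a\geq0$ let $\Phi_i(a)=\pi((h_i-a)_+)$. By~\eqref{eq:h}, Jensen's inequality and stationarity, $\Phi_i(a)\leq\Phi_{i+1}(a)+\pi(S_i)/\ell$. The sets $S_i$ are disjoint, so summing around $\Z_q$ gives $|\Phi_i(a)-\Phi_j(a)|\leq1/\ell$ for all $i$. Let $G_i=\{h_i>1-3\theta\}\subseteq S_i$. Then
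\[
\theta\,\pi(G_i)\geq\Phi_i(1-3\theta)-\Phi_i(1-2\theta)\geq\theta\,\pi(h_j\geq1-2\theta)-2/\ell.
\]
Hence
\begin{equation}\label{eq:mass}
\pi(G_i)\geq\delta-400/\ell\qquad\text{for all }i\in\Z_q.
\end{equation}
One of the $G_i$ has measure at most $1/q$, which proves (a).

(b) We have $q\delta>1$ and $400q/\ell\leq\theta/q\leq\theta\delta$. So~\eqref{eq:mass} implies
\begin{equation}\label{eq:fill}
\pi\Big(\Omega\setminus\bigcup_iG_i\Big)\leq\theta\delta\qquad\text{and}\qquad\pi(S_i)\leq(1+\theta)\delta\quad\text{for all }i.
\end{equation}
Let $t=q\lfloor\ell/(12q)\rfloor$. Then $\ell/24\leq t\leq\ell/12$ and $T/t\leq\theta$.

If $y\in G_i$, then $\PP_y(\sigma_i\leq\ell/2)\leq2(1-h_i(y))\leq6\theta$. For $s\in[t,6t]$ and any set $B$, Lemma~\ref{lem:doeblin} therefore gives
\[
P^s(y,B)\leq\pi(B\cap S_{i+s})/\delta+7\theta.
\]
Let $s'\in[t,6t]$ be congruent to $s$ modulo $q$. Adding the same bound for $P^{s'}(y,B^c)$ and using~\eqref{eq:fill}, we get $P^s(y,B)-P^{s'}(y,B)\leq15\theta$. By~\eqref{eq:fill} and Lemma~\ref{lem:doeblin}, from any starting state the chain lies in $\bigcup_iG_i$ at time $t$ with probability at least $1-2\theta$. Consequently
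\begin{equation}\label{eq:periodic}
\max_y\|P^s(y,\cdot)-P^{s'}(y,\cdot)\|_{\TV}\leq17\theta\qquad\text{if }s,s'\in[2t,6t]\text{ and }q\mid s-s'.
\end{equation}

Let $W=\frac1t\sum_{s=2t}^{3t-1}\omega^{-s}P^s$, acting on all complex functions with the supremum norm. Both $W$ and $W^2$ have the form $\EE[\omega^{-\sigma}P^\sigma]$ for a random $\sigma\in[2t,6t]$ that is uniform modulo $q$. So~\eqref{eq:periodic} gives $\|W^2-W\|\leq34\theta<1/4$, and hence
\[
\|W^{n+2}\|\geq\|W^{n+1}\|-\|W^n\|/4\qquad\text{for }n\geq0.
\]
Also $\|W\|\geq1/2$ by~\eqref{eq:phase}. By induction $\|W^{n+1}\|\geq\|W^n\|/2$ for all $n$, so $W$ has spectral radius at least $1/2$. Thus some eigenvalue $\lambda$ of $P$ satisfies
\[
\Big|\frac1t\sum_{s=2t}^{3t-1}(\lambda/\omega)^s\Big|\geq\frac12.
\]
The sum vanishes for $\lambda=1$, so $\lambda\in\Lambda$. Summing the geometric series gives $|\lambda-\omega|\leq4/t\leq96/\ell$.
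\end{proof}

\subsection{Finding a cycle}

\begin{proposition}\label{pro:main}
Let $L\geq T$ and $\ell\geq\max\{16L,2k+1\}$ be positive integers. Suppose that whenever $q\leq2k+1$ and the chain has a $q$-cycle of duration $\ell$, all $q$-th roots of unity are at distance at least $1/(2L)$ from $\Lambda$. Then $\tmix\leq C\ell/\delta^2$.
\end{proposition}

We deduce this from an inequality for functions of space and time. It plays the role that Nash inequalities play in~\cite{DSC}.

\begin{lemma}\label{lem:nash}
Assume the hypotheses of Proposition~\ref{pro:main}. Let $(f_j)_{j\in\Z}$ be real functions of mean zero, only finitely many of them nonzero. Suppose that $\mu\geq\delta$, $\epsilon>0$ and
\[
\sum_j\|f_j\|_2^2=1,\qquad\sum_j\|f_j\|_1^2\leq\mu^2,\qquad\sum_j\|Pf_j-f_{j+1}\|_2^2\leq\epsilon^2.
\]
Then $1/\epsilon\leq C(\mu^2\ell/\delta^2+L/\delta)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
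Let $J=\lfloor16\mu/\delta\rfloor+1$ and $\rho=1/(16J)$. Since $1/\rho\leq272\mu/\delta$, there is nothing to prove unless
\begin{equation}\label{eq:small}
864\,\ell\epsilon\leq\theta\rho^2,
\end{equation}
which we now assume. Regard $F(x)=(f_j(x))_{j\in\Z}$ as a point of the Hilbert space of square-summable real sequences, with norm $|\cdot|$. Let $D$ be the shift, $(D\xi)_j=\xi_{j+1}$. Then $\pi(|F|^2)=1$ and $\pi(|PF-DF|^2)\leq\epsilon^2$.

\emph{Step 1: $F(X_t)$ follows an orbit of $D$.} Start the chain from $\pi$ and put $Y_t=D^{-t}F(X_t)$. Then
\[
Y_{t+1}-Y_t=D^{-t-1}\big(F(X_{t+1})-PF(X_t)\big)+D^{-t-1}(PF-DF)(X_t).
\]
The first term is a martingale increment with second moment $1-\pi(|PF|^2)\leq1-(1-\epsilon)^2\leq2\epsilon$. The second term has second moment at most $\epsilon^2$. Doob's inequality and $3\ell\epsilon\leq1$ give
\[
\EE_\pi\Big[\max_{t\leq3\ell}|Y_t-Y_0|^2\Big]\leq48\ell\epsilon+2(3\ell\epsilon)^2\leq54\ell\epsilon.
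\]
Call $x$ \emph{good} if $|F(x)|\geq1/4$ and $\PP_x(\max_{t\leq3\ell}|Y_t-Y_0|\geq\rho|F(x)|)\leq\theta$. By Markov's inequality and~\eqref{eq:small},
\begin{equation}\label{eq:good}
\sum_{x\text{ good}}\pi(x)|F(x)|^2\geq1-\frac1{16}-\frac{54\ell\epsilon}{\theta\rho^2}\geq\frac78.
\end{equation}

\emph{Step 2: a good state gives a cycle.} Fix a good $x$ and write
\[
r=|F(x)|,\qquad\xi_t=D^tF(x),\qquad\psi(t)=|\xi_t-\xi_0|/r,\qquad B_t=\{y:|F(y)-\xi_t|<\rho r\}.
\]
We have $|\xi_s-\xi_t|=r\psi(|s-t|)$, so $B_s$ and $B_t$ are disjoint when $\psi(|s-t|)\geq2\rho$. Since $x$ is good,
\begin{equation}\label{eq:follow}
\PP_x(X_t\in B_t\text{ for all }0\leq t\leq3\ell)\geq1-\theta.
\end{equation}
As $T/\ell\leq1/16$, Lemma~\ref{lem:doeblin} then shows that
\begin{equation}\label{eq:balls}
\pi(B_t)\geq\delta/2\qquad\text{for }\ell\leq t\leq3\ell.
\end{equation}
Let $H=\{1\leq t\leq\ell:\psi(t)<2\rho\}$. Note that $\lfloor2/\delta\rfloor\leq2k+1\leq\ell$. By~\eqref{eq:balls} the sets $B_\ell,\dots,B_{\ell+\lfloor2/\delta\rfloor}$ cannot be pairwise disjoint, so $H$ has an element $h_0\leq2k+1$. Let $q=\gcd H\leq2k+1$. The sets
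\[
S_j=\bigcup\{B_t:0\leq t\leq\ell,\ t\equiv j\bmod q\},\qquad j\in\Z_q,
\]
are disjoint. By~\eqref{eq:follow} they form a $q$-cycle of duration $\ell$. Hence all $q$-th roots of unity are at distance at least $1/(2L)$ from $\Lambda$.

\emph{Step 3: the orbit is nearly $q$-periodic.} We claim that
\begin{equation}\label{eq:return}
\psi(t)<1/4\qquad\text{for all multiples $t$ of $q$ in }[0,2\ell].
\end{equation}
Join two integers of $[0,2\ell]$ by an edge when their distance belongs to $H$. Each residue class modulo $h_0$ is connected and has a representative $s<h_0$. For $h\in H$ we have $s+h\leq2\ell$, so the class of $s$ is joined to that of $s+h$. Since $H$ generates $q\Z/h_0\Z$, every multiple of $q$ in $[0,2\ell]$ is connected to $0$.

Along an edge $\psi$ changes by less than $2\rho$, and $4J\rho=1/4$. So if~\eqref{eq:return} fails, there are $s_0,\dots,s_{J-1}\in[0,2\ell]$ with $4i\rho\leq\psi(s_i)<4i\rho+2\rho$. The $J$ sets $B_{\ell+s_i}$ are then disjoint. Every $y$ in their union satisfies $|F(y)-\xi_\ell|\leq r/2$, and hence $\langle F(y),\xi_\ell\rangle\geq r^2/2$. Using~\eqref{eq:balls} and Cauchy--Schwarz, we obtain
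\[
J\cdot\frac\delta2\cdot\frac{r^2}2\leq\pi\big(|\langle F,\xi_\ell\rangle|\big)\leq\sum_j|(\xi_\ell)_j|\,\|f_j\|_1\leq r\mu.
\]
As $r\geq1/4$, this gives $J\leq16\mu/\delta$, contrary to the choice of $J$. This proves~\eqref{eq:return}.

\emph{Step 4: Fourier transform in time.} For $|z|=1$ let $\hat f_z=\sum_jz^{-j}f_j\in L_0^2$. Write $dz$ for the uniform probability measure on the circle, and let
\[
\Gamma=\{z:|z|=1,\ \dist(z,\Lambda)\geq1/(4L)\}.
\]
For our good state $x$, Parseval's identity shows that $\nu(dz)=r^{-2}|\hat f_z(x)|^2dz$ is a probability measure with $\re\int z^t\,\nu(dz)=1-\psi(t)^2/2$. Put $b=\lfloor2\ell/q\rfloor+1$. By~\eqref{eq:return},
\begin{equation}\label{eq:fourier}
\int\Big|\frac1b\sum_{i=0}^{b-1}z^{qi}\Big|\,\nu(dz)\geq\frac{31}{32}.
\end{equation}
If $z\notin\Gamma$, then by Step~2 it is at distance at least $1/(4L)$ from every $q$-th root of unity, and so $|z^q-1|\geq q/(8L)$. For such $z$ the integrand in~\eqref{eq:fourier} is at most $16L/(bq)\leq8L/\ell\leq1/2$. Therefore $\nu(\Gamma)\geq15/16$.

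The set $\Gamma$ does not depend on $x$. Summing over good states and using~\eqref{eq:good} gives $\int_\Gamma\|\hat f_z\|_2^2\,dz\geq1/2$. By Parseval's identity and Lemma~\ref{lem:resolvent},
\[
\epsilon^2\geq\int\|P\hat f_z-z\hat f_z\|_2^2\,dz\geq\frac{c\,\delta^2}{L^2}\int_\Gamma\|\hat f_z\|_2^2\,dz\geq\frac{c\,\delta^2}{2L^2},
\]
which finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:main}}]
Fix $x$ and let $v_s=(P^*)^sg_x$, with $g_x$ as in~\eqref{eq:criterion}. These functions are real and have mean zero. They satisfy $\|v_s\|_1\leq2$, and $\|v_s\|_2\leq\delta^{-1/2}$ is nonincreasing in $s$. We bound the time that $\|v_s\|_2$ takes to halve.

Suppose that $\|v_s\|_2\leq2^{i+1}$, and that for some $n\geq1$ the function $g=v_{s+2n}$ has $\|g\|_2>2^i$. Then
\[
\|g\|_2^2=\pi(v_s\,P^{2n}g)\leq2\|g\|_2\|P^{2n}g\|_2,
\]
so $\|P^jg\|_2\geq\|g\|_2/2$ for $0\leq j\leq2n$. For these $j$ set $w_j=\min\{j,2n-j\}$ and $f_j=w_jP^jg/Z$, where
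\[
Z^2=\sum_jw_j^2\|P^jg\|_2^2\geq\frac{\|g\|_2^2}4\sum_jw_j^2\geq\frac{n^3\|g\|_2^2}6.
\]
Put $f_j=0$ for all other $j$. Then $Pf_j-f_{j+1}=\pm P^{j+1}g/Z$ for $0\leq j<2n$, and it vanishes otherwise. So Lemma~\ref{lem:nash} applies with $\epsilon=4/n$ and $\mu=4/\|g\|_2\geq\delta$, and gives
\[
n\leq C\big(4^{-i}\ell/\delta^2+L/\delta\big).
\]
Summing over the integers $i$ with $-2\leq i\leq\frac12\log_2(1/\delta)$, we find that $\|v_s\|_2\leq1/4$ for some
\[
s\leq C\Big(\frac\ell{\delta^2}+\frac L\delta\log\frac2\delta\Big)\leq\frac{C\ell}{\delta^2}.
\]
The proposition now follows from~\eqref{eq:criterion}.
\end{proof}

\subsection{Upper bounds on the mixing time}

In view of Lemma~\ref{lem:lower}, only the upper bounds on $\tmix$ remain to be shown.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:all}} (sufficiency)]
Assume (i) and (ii). Let $L$ be the least multiple of $k!$ that is at least $1+T+t_{U\cup\{1\}}$, and define $t_0$ and $m$ by~\eqref{eq:params}. Let $\ell=bL$, where $b$ is the least integer exceeding
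\[
\max\{10^5,\ 2k+1,\ 400/\Delta,\ 256(2m+1)\}.
\]
By~\eqref{eq:addone}, $\ell$ is at most $T+t_U$ times a constant depending only on $\alpha$. Also $\dist(1,\Lambda)\geq1/L$. By Proposition~\ref{pro:main} it is enough to show that there is no $q$-cycle of duration $\ell$ with $q\geq2$.

Suppose there is one, started at $x$. By merging the sets whose indices agree modulo a prime factor of $q$, we may assume that $q$ is prime. If $q>k$, then $\delta-1/q\geq\Delta>400/\ell$, which contradicts Lemma~\ref{lem:cycle}(a).

If $q\leq k$, choose $\omega\in U$ of order $q$. Take $\phi$ as in~\eqref{eq:phase} and let $f=Q_\omega^m\phi$, so that $|f|\leq1$. Since $q$ divides $t_0$, the operator $Q_\omega$ annihilates constants. Lemma~\ref{lem:resolvent} therefore gives $\|f\|_2\leq\sqrt\delta/4$, and~\eqref{eq:split} gives $|P^{t_0}f(x)|\leq1/4+1/256$. On the other hand, $P^{t_0}Q_\omega^m$ is a convex combination of the operators $\omega^{-s}P^s$ with $s\leq(2m+1)t_0\leq\ell$. So $\re P^{t_0}f(x)\geq1-2\theta$ by~\eqref{eq:phase}, a contradiction.
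\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:half}}]
Apply Theorem~\ref{thm:all} with $\alpha=1/2$ and $U=\{-1\}$. If $P$ is lazy, then $2P-I$ is stochastic, so all eigenvalues of $P$ have nonnegative real part. Hence $t_{\{-1\}}\leq1\leq\tmov(1/2)$ by Lemma~\ref{lem:one}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sharp}}]
The set $U_k=U(\alpha)\cup\{1\}$ consists of all roots of unity of order at most $k$. Let
\[
L=\lceil T+t_{U_k}\rceil,\qquad\ell=\Big\lceil10^8\Big(L+\frac{\min\{1,L/k^2\}}\Delta\Big)\Big\rceil.
\]
By~\eqref{eq:addone} we have $L\leq4(T+\tper(\alpha))$. We will prove that
\begin{equation}\label{eq:goal}
\tmix\leq C\ell/\delta^2.
\end{equation}
Since $k\delta>1/2$, this implies the upper bound in~\eqref{eq:sharp}. It also implies~\eqref{eq:additive}, because $\delta>1/2$, $\Delta=1/2-\alpha$ and $\tper(\alpha)=0$ when $\alpha<1/2$.

If $L\leq k/7$, then every point of the circle is within $1/(2L)$ of a $k$-th root of unity. In that case $\trel\leq2L$, and~\eqref{eq:goal} follows from Theorem~\ref{thm:rel}. So assume $L>k/7$, which gives $\ell\geq2k+1$. Suppose that the chain has a $q$-cycle of duration $\ell$ with $q\leq2k+1$. By Proposition~\ref{pro:main}, it suffices to show that every $q$-th root of unity is within $1/(2L)$ of $U_k$. Assume that this is false, so that in particular $q>k$.

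Given a reduced fraction $a/r$ with $r\geq2$, there is an integer $b\in[r/2,r)$ with $ab\equiv\pm1\bmod r$. So $a/r$ is within $2/r^2$ of a fraction with denominator $b$. Hence a root of unity of order $r$ is within $14/r^2$ of a root of smaller order. Repeating this at most $q-k$ times shows that every $q$-th root is within $14(q-k)/k^2$ of $U_k$. Our assumption therefore forces
\begin{equation}\label{eq:farey}
k^2<28(q-k)L.
\end{equation}
There are three cases.

If $q\geq k+2$, then $q\leq3k$ and~\eqref{eq:farey} give
\[
\delta-\frac1q>\frac{q-k-1}{q(k+1)}\geq\frac{q-k}{12k^2}>\frac1{336L}>\frac{400}\ell,
\]
which contradicts Lemma~\ref{lem:cycle}(a).

If $q=k+1$ is prime, then $\delta-1/q=\Delta$. By~\eqref{eq:farey} we have $\ell\geq10^8/(28\Delta)>400/\Delta$, which again contradicts Lemma~\ref{lem:cycle}(a).

If $q=k+1$ is composite, then $U_k$ contains a $q$-th root of unity $\omega\neq1$. By~\eqref{eq:farey} we have $q^2\leq4k^2<112L$, so $\ell\geq10^5q^2$. Lemma~\ref{lem:cycle}(b) gives $\dist(\omega,\Lambda)\leq96/\ell<1/L$. This contradicts the definition of $L$ and completes the proof.
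\end{proof}

\section{Quick to catch, slow to mix}
\label{sec:examples}

A target in $\cA(\alpha)$ must at all times contain every state of measure greater than $\delta$. One such state on a nearly deterministic cycle makes the target easy to catch, while the chain mixes slowly.

\begin{definition}
Let $p$ be a prime and $0<h\leq1/2$. The \emph{sticky cycle} is the chain on $\Z_p$ with $P(0,0)=h$, $P(0,1)=1-h$ and $P(i,i+1)=1$ for $i\neq0$.
\end{definition}

For this chain
\begin{equation}\label{eq:sticky}
\pi(0)=\frac1{p-(p-1)h}>\frac1p+\frac{(p-1)h}{p^2},
\end{equation}
and every other state has measure less than $1/p$. If $\pi(0)>\delta$, then $T\leq p-1$. The characteristic equation is $\lambda^p-1=h(\lambda^{p-1}-1)$, so $\Lambda$ is the set of solutions of
\begin{equation}\label{eq:char}
\lambda^{p-1}+(1-h)(1+\lambda+\dots+\lambda^{p-2})=0.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:all}} (necessity)]
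Suppose that (i) fails for a prime $p\leq1/\delta$. For the sticky cycle $\pi(0)>1/p\geq\delta$, so $T\leq p-1$. As $h\to0$, the solutions of~\eqref{eq:char} converge to the roots of unity of order $p$. None of these lies in the closed set $U$. Hence $t_U$ stays bounded, while $\tmix\geq\trel/2\to\infty$.

Suppose that (ii) fails. Take the chain on two states that switches with probability $h$. Then $T=0$ because $\alpha>1/2$, and $\Lambda=\{1-2h\}$. As $h\to0$, again $t_U$ stays bounded and $\tmix\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:examples}}]
\emph{The lower bound in~\eqref{eq:sharp}.} A sequence of independent samples from $\pi=(\alpha,1-\alpha)$ has $\tmix=1$ and $T\geq1/\alpha$.

\emph{The bound~\eqref{eq:rel}.} For $\alpha\leq1/2$ take independent fair coin tosses, which have $\tmix=\trel=1$ and $T\leq2$. For $\alpha>1/2$ we use a chain of Jerison~\cite[Section~2.4]{Jerison} on $\{1,\dots,n\}$, with $n=\lceil1/\delta\rceil-1\geq2$. The row $P(n,\cdot)$ is uniform, and
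\[
P(i,i+1)=\frac i{i+1},\qquad P(i,j)=\frac1{i(i+1)}\qquad\text{for }1\leq j\leq i<n.
\]
If $\nu_j$ is the uniform measure on $\{1,\dots,j\}$, then $\nu_jP=\nu_{\min(j+1,n)}$. So $\pi$ is uniform, $\Lambda=\{0\}$ and $\trel=1$. Every state has measure greater than $\delta$, so $T=0$. Starting from state $1$ shows that $\tmix\geq3n/4-1\geq n/4\geq1/(8\delta)$.

\emph{The upper bound in~\eqref{eq:sharp}, when $\Delta\geq10^{-4}/k^2$.} Here $K(\alpha)\leq C/\delta^2$. For $\alpha\leq1/2$ the coin tosses serve again. For $\alpha>1/2$ take the biased walk on $\Z_n$ with $P(i,i)=P(i,i+1)=1/2$, where $n$ is large in terms of $\alpha$.

The binomial distribution with parameters $t$ and $1/2$ is unimodal with atoms at most $1/\sqrt t$, so $P^t(x,y)\leq1/n+1/\sqrt t$. With $t=\lceil16\delta^2n^2\rceil$ we get $P^t(x,B)\leq3/4$ whenever $\pi(B)\leq\delta$. Hence $T\leq4t$. The eigenvalues are $(1+\zeta)/2$ with $\zeta^n=1$. They lie on a fixed circle that meets the unit circle only at $1$, and $\dist(1,\Lambda)\geq2/n$. So $\tper(\alpha)\leq n$ for large $n$, and $T+\tper(\alpha)\leq C\delta^2n^2$. On the other hand, $\tmix\geq\trel/2\geq n^2/10$.

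\emph{The upper bound in~\eqref{eq:sharp}, when $\Delta<10^{-4}/k^2$.} Here $K(\alpha)\leq2/\Delta$. Since $\delta-1/(k+2)>1/(6k^2)$, the number $p=k+1$ must be prime. Take the sticky cycle with $h=p^2\Delta/k\leq1/(2k)$. By~\eqref{eq:sticky} we have $\pi(0)>1/p+\Delta=\delta$, so $T\leq k$.

Let $\lambda\in\Lambda$. If $\omega\neq1$ is a root of unity of order at most $k$, then so is $\omega^p$, and
\[
p|\omega-\lambda|\geq|\omega^p-1|-|\lambda^p-1|\geq4/k-2h\geq2/k.
\]
Also $|1-\lambda|>1/(2p)$, since otherwise every term in~\eqref{eq:char} would have positive real part. Hence $\tper(\alpha)\leq p^2$.

Start the chain at $1$, and let $\sigma$ be the time at which it completes $n$ laps, where
\[
n=\Big\lfloor\frac{p^2}{2560h}\Big\rfloor=\Big\lfloor\frac k{2560\Delta}\Big\rfloor\geq1.
\]
The lap times are independent, are at least $p$, and have variance $h/(1-h)^2\leq4h$. By Chebyshev's inequality, $|\sigma-\EE\sigma|\leq p/8$ with probability at least $9/10$. Let $t=\lfloor\EE\sigma+p/8\rfloor$. On this event $0\leq t-\sigma\leq p/4$, so $X_t\in\{1,\dots,1+\lfloor p/4\rfloor\}$. This set has measure at most $1/2$, and thus $d(t)>1/4$. We conclude that
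\[
\tmix>t\geq np\geq c\,p^2/\Delta\geq c\,K(\alpha)\big(T+\tper(\alpha)\big).\qedhere
\]
\end{proof}

\end{document}
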